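\documentclass[preprintnumbers,amsmath,amssymb,prd]{revtex4}

\newcommand{\cA}{\mathcal{A}}\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}\newcommand{\cV}{\mathcal{V}}
\newcommand{\re}{\mathrm{Re}\,}\newcommand{\im}{\mathrm{Im}\,}

\begin{document}
\title{The complete late-time tails of massive spin-2 fields in the
Schwarzschild spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The late-time behavior of a massive spin-2 field outside a
Schwarzschild black hole is determined rigorously and to all orders,
for every field mass, multipole number and parity. We prove that,
apart from finitely many non-decaying modes, the field is a sum of
chirped oscillations weighted by the powers of a strictly contracting
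reflection matrix. The generic decay law is $t^{-5/6}$. We also find
all the exceptions: a multipole with compactly supported data either
vanishes after a finite time or has a tail which decays exactly as
$t^{-5/6-2j/3}$ with $j=0,1,2,\ldots$, and each of these rates occurs.
\end{abstract}
\maketitle

\section{Introduction}

Spin-2 fields of mass $\mu>0$ arise in massive and bimetric gravity
and as the Kaluza-Klein modes of black strings \cite{Hin,BCP}. In a
vacuum spacetime they obey the Fierz-Pauli equations
\begin{equation}\label{FP}
(\Box-\mu^2)h_{ab}+2R_{acbd}h^{cd}=0\ ,\qquad \nabla^ah_{ab}=0\ ,
\qquad h^a{}_a=0\ .
\end{equation}
[We set $G=c=\hbar=1$.] It is natural to ask what is left of such a
field near a black hole of mass $M$ long after the initial pulse has
passed.

This question was addressed by Hod \cite{Hod}. In a flat spacetime he
found the tails $t^{-(l_{\rm eff}+3/2)}\cos(\mu t)$, where
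$l_{\rm eff}$ depends on the polarization. In the Schwarzschild
spacetime he dropped the $O(r^{-2})$ couplings between the
polarizations and used the heuristic scalar-field analysis of
\cite{Koy}. This led to the law
\begin{equation}\label{Hodlaw}
\Psi\sim t^{-5/6}\cos(\mu t)
\end{equation}
for all multipoles except the monopole, which has a Gregory-Laflamme
instability for $M\mu\lesssim0.43$ \cite{GL,BCP}. The argument gives
no error bound and does not show that the amplitude is non-zero.

Rigorous tails have since been obtained for lower spins. For a fixed
multipole of a scalar field, Pasqualotto, Shlapentokh-Rothman and Van
de Moortel \cite{PSV} proved that the leading term is $t^{-5/6}$ times
an infinite series of chirps, with the error $O(t^{-1+\varepsilon})$.
They did not determine the decay of data for which this term
vanishes. The sum over all multipoles is bounded in \cite{SV}. For the
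Proca field, Gunara \cite{Gun} gives a $t^{-5/6}$ law for the
branch-cut part of the solution and a logarithmic bound for the whole
field (see \cite{KZM} for the earlier heuristic analysis). The spin-2
equations were recently separated by Dias and Santos \cite{DS}, but we
know of no proof of a spin-2 tail. The difficulty is that the
components of $h_{ab}$ are coupled and constrained, and that their
natural inner product is indefinite.

In the present paper we shall derive the complete asymptotic expansion
of the coupled field. We use the notation
\begin{equation}
f=1-\frac{2M}{r}\ ,\qquad x=r+2M\ln\Big(\frac{r}{2M}-1\Big)\ ,\qquad
v=t+x\ ,\qquad \tau=v-r\ .
\end{equation}
The slices of constant $\tau$ are spacelike and cross the future
horizon. At a fixed radius $r>2M$ the times $v$ and $t$ differ by a
constant.

Fix $M,\mu>0$, a real spherical harmonic $(l,m)$ and a parity. This
sector contains $n=1$, $2$ or $3$ polarizations (see Table
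\ref{Tab}). Let $h$ be a smooth real solution of (\ref{FP}) in this
sector, defined for $r\geq2M$ and $\tau\geq0$, whose data at $\tau=0$
vanish for large $r$. Let $\Phi(v,r)$ be the vector of components of
$rh$ in the horizon-regular frame of Sec. II.

{\it Main result.} There exist an $n\times n$ matrix $\cR$ with
$\|\cR\|<1$, and an isomorphism $\cT$ from $\mathbb{C}^n$ onto the
horizon-regular radial solutions of frequency $\mu$, both independent
of the data, with the following property. Either $h$ vanishes
identically for large $\tau$, or there are an integer $j\geq0$ and a
vector $c\in\mathbb{C}^n\setminus\{0\}$ such that, for every $K\geq1$,
\begin{equation}\label{main}
\Phi=\Phi_{\rm mod}+v^{-\frac56-\frac{2j}{3}}\Big[\re\sum_{q=1}^\infty
e^{-i\vartheta_q(v)}\sum_{k=0}^{K-1}A_{qk}(r)\,v^{-k/3}
+O(v^{-K/3})\Big]
\end{equation}
as $v\to\infty$, where
\begin{equation}\label{lead}
\vartheta_q=\mu v-\frac32\mu(2\pi Mq)^{2/3}v^{1/3}-\frac{\pi}{4}\ ,
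\qquad A_{q0}=q^{(2j+1)/3}\,\cT\cR^{q-1}c\ .
\end{equation}
The coefficients $A_{qk}$ decay exponentially in $q$. The expansion
holds uniformly, with all its $r$-derivatives, on every interval
$2M\leq r\leq r_0$. In addition:
\begin{itemize}
\item[(a)] $\Phi_{\rm mod}$ is a finite sum of solutions of the form
$e^{-i\omega v}\times$(polynomial in $v$), with $\im\omega>0$ or
$\omega=0$. It vanishes on a subspace of data of finite codimension.
\item[(b)] The rate $v^{-5/6-2j/3}$ is attained, in the mean-square
sense, on the horizon and at all but isolated radii.
\item[(c)] Every pair $(j,c)$ occurs for some data with
$\Phi_{\rm mod}=0$. Generic data have $j=0$, and the data with
$j\geq j_0$ (including those whose field vanishes at late times) form
a subspace of real codimension $2nj_0$.
\end{itemize}

The proof has two main steps. A signature count shows that the
constraints leave a flux of definite sign (Sec. III). The boundary
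condition at infinity is then expressed exactly through the monodromy
of the radial equation (Sec. IV). No coupling term is neglected.

\section{The radial equations}

\subsection{The constraint}

Let $L_1=\Box-\mu^2$ act on covectors, and let $L_2$ be the wave
operator of (\ref{FP}) acting on trace-free symmetric tensors. Define
\begin{equation}
(D\xi)_{ab}=\nabla_a\xi_b+\nabla_b\xi_a-\tfrac12g_{ab}\nabla^c\xi_c\ ,
\qquad(\delta h)_b=\nabla^ah_{ab}\ ,\qquad
(\Theta\xi)_a=\mu^{-2}\nabla_a\nabla^c\xi_c\ .
\end{equation}
The operators $L_1$, $L_2$ and $\Theta$ are formally self-adjoint, and
$D^*=-2\delta$. In a Ricci-flat spacetime one has \cite{Lich}
\begin{equation}
L_2D=DL_1\ ,\qquad \delta L_2=L_1\delta\ ,\qquad \Theta L_1=L_1\Theta\ .
\end{equation}
On solutions of $L_1\xi=0$ one also has $\Theta^2=\Theta$ and
$\delta D=\mu^2(1+\Theta/2)$, whose inverse is
$\mu^{-2}(1-\Theta/3)$. Hence the standard spin-2 projector
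\begin{equation}
\Pi=1-\mu^{-2}D(1-\Theta/3)\,\delta
\end{equation}
commutes with $L_2$ and projects the solutions of $L_2h=0$ onto the
solutions of (\ref{FP}).

\subsection{The separated equations}

We treat the two equations $L_1\xi=0$ and $L_2h=0$ together and label
them by $s=1,2$. Let $n_0$, $n_1$ and $n_2=n$ be the numbers of
harmonics, in the chosen sector, of spatial scalars, vectors and
trace-free symmetric tensors. The two fields have $N_1=n_0+n_1$ and
$N_2=n_0+n_1+n$ radial components.

Contraction with the metric and integration over the sphere define a
Hermitian form $\langle\cdot,\cdot\rangle$ on the components. In the
static orthonormal frame it is constant, and its negative directions
are $\xi_0$ and $h_{0i}$. Its signature is therefore
\begin{equation}\label{sig}
(n_1,n_0)\ \ \text{for}\ s=1\ ,\qquad (n+n_0,n_1)\ \ \text{for}\ s=2\ .
\end{equation}
The symbol $|\cdot|$ will denote the Euclidean norm of the components,
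and a prime will denote $d/dr$.

In the static frame $\nabla_r=\partial_r$ and
$\nabla_t=\partial_t+\frac12f'B$, where $B$ generates radial boosts.
The matrix $B$ is diagonalizable, with eigenvalues
$b\in\{0,\pm1,\pm2\}$, and $iB$ is Hermitian for
$\langle\cdot,\cdot\rangle$. The angular derivative is that of the
unit sphere plus $f^{1/2}$ times a rotation generator. For the time
dependence $e^{-i\omega t}$, the components multiplied by $r$ thus obey
\begin{equation}\label{rad}
\psi_{xx}+\Omega^2\psi=f(\mu^2+W)\psi\ ,\qquad
\Omega=\omega+\frac{i}{2}f'B\ ,\qquad
W=\frac{W_0+f^{1/2}W_1+fW_2}{r^2}+\frac{MW_3}{r^3}\ .
\end{equation}
The $W_i$ are real constant matrices, and $W$ is Hermitian for
$\langle\cdot,\cdot\rangle$. Their entries will not be needed.

We denote the $2N_s$-dimensional solution space of (\ref{rad}) by
$\cS_s(\omega)$, and identify solutions with their Cauchy data at a
fixed radius. Every solution continues analytically to the universal
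cover of the region $|r|>2M$. The monodromy
\begin{equation}
(\cM\psi)(r)=\psi(e^{2\pi i}r)
\end{equation}
acts on $\cS_s(\omega)$. In the static frame the coefficients of $D$,
$\delta$ and $\Theta$ are polynomials in $\omega$, $1/r$ and
$f^{\pm1/2}$, so they are single-valued for $|r|>2M$. These operators
therefore commute with $\cM$. All four depend holomorphically on
$\omega$.

\subsection{The solutions at the horizon}

Put $\psi=e^{-i\omega x}f^{B/2}\phi$. Then $e^{-i\omega v}\phi/r$
gives the components in a frame which is parallel along ingoing radial
null geodesics, and hence smooth on the future horizon. With a source
$J$, Eq. (\ref{rad}) becomes
\begin{equation}\label{in}
f\phi''+[f'(1+B)-2i\omega]\phi'=\widetilde W\phi+J\ ,\qquad
\widetilde W=\mu^2+f^{-B/2}Wf^{B/2}-\tfrac12f''B\ .
\end{equation}
Since the frame is regular, $\widetilde W$ is analytic at $r=2M$.

This point is a regular singularity with exponents $0$ and
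$4iM\omega-b$. The Taylor recursion for $\phi$ requires the inversion
of $k+B-4iM\omega$ for $k=1,2,\ldots$. This is possible unless $\omega$
belongs to the set $Z=\{i/4M,\,0,\,-i/4M,\,-2i/4M,\ldots\}$. By the
Frobenius theory, for $\omega\notin Z$ and smooth $J$ there is exactly
one smooth solution with a given value $\phi(2M)$. It is meromorphic in
$\omega$, with poles only in $Z$ and of orders bounded independently of
$J$. We write $\cH_s(\omega)$ for the $N_s$-dimensional space of
smooth solutions with $J=0$.

\subsection{The solutions at infinity}

For $u=f^{1/2}\psi$, Eq. (\ref{rad}) reads
\begin{equation}\label{far}
u''=\Big[\kappa^2-\frac{2\alpha}{r}+\frac{E(r,\omega)}{r^2}\Big]u\ ,
\qquad\kappa^2=\mu^2-\omega^2\ ,\qquad\alpha=M(2\omega^2-\mu^2)\ .
\end{equation}
The matrix $E$ is polynomial in $\omega$ and holomorphic for $|r|>2M$,
including $r=\infty$.

We shall use the following classical theorem \cite{Olv}. For
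$\kappa\neq0$ and $\nu=\alpha/\kappa$, Eq. (\ref{far}) has matrix
solutions $U$ and $V$, locally holomorphic in $\omega$, such that
\begin{align}
U&=e^{-\kappa r}r^{\nu}[1+O(1/r)]&&\text{for }
|\arg(\kappa r)|<3\pi/2\ ,\label{U}\\
V&=e^{\kappa r}r^{-\nu}[1+O(1/r)]&&\text{for }
|\arg(\kappa r)-\pi|<3\pi/2\ .\label{V}
\end{align}
These expansions hold uniformly in closed subsectors and may be
differentiated.

We take $\re\kappa>0$ for $\im\omega>0$, and continue $\kappa$ across
each of the three real intervals cut out by $\pm\mu$. Let
$\cO_s(\omega)$ be the span of the columns of $U$. It consists of the
solutions which decay along the ray $\arg(\kappa r)=0$. This is the
retarded boundary condition.

Let $\cA_s$ stand for $\cS_s$, $\cH_s$, $\cO_s$, or the space $\cV_s$
of Sec. IV. The last three are defined by regularity or by decay, so
in each case $D$, $\delta$ and $\Theta$ map $\cA_1$ and $\cA_2$ into
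one another. As $\delta D$ is invertible on $\cA_1$, one has
\begin{equation}\label{split}
\cA_2=\cA\oplus D\cA_1\ ,\qquad\cA\equiv\Pi\cA_2=\cA_2\cap\ker\delta\ .
\end{equation}
Symbols without a subscript will denote these physical subspaces. They
depend on $\omega$ as regularly as $\cA_2$ does. Since $N_2-N_1=n$, we
have $\dim\cS=2n$ and $\dim\cH=\dim\cO=n$.

\section{The flux of the physical polarizations}

For real $\omega$, Eq. (\ref{rad}) conserves the Hermitian form
\begin{equation}
\cF(\psi_1,\psi_2)=\frac{1}{2i}\big(\langle\psi_1,\partial_x\psi_2\rangle
-\langle\partial_x\psi_1,\psi_2\rangle\big)
=\frac{1}{2i}\big(\langle u_1,u_2'\rangle-\langle u_1',u_2\rangle\big)\ .
\end{equation}
If $X$ is one of $D$, $\delta$, $\Theta$, then for any two solutions
\begin{equation}\label{adj}
\cF(X\psi_1,\psi_2)=\cF(\psi_1,X^*\psi_2)\ .
\end{equation}
To see this, let $\chi(r)$ be a smooth step from $0$ to $1$, and let
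$(\cdot,\cdot)$ be the pairing of fields with the measure $r^2dr$.
Green's formula gives $2i\cF(\psi_1,\psi_2)=(\psi_1,L\chi\psi_2)$,
where $L\chi\psi_2$ has compact support. Hence
$(X\psi_1,L\chi\psi_2)=(\psi_1,LX^*\chi\psi_2)$. The difference
$X^*\chi\psi_2-\chi X^*\psi_2$ has compact support, and it does not
contribute because $L\psi_1=0$. This proves (\ref{adj}).

We shall now prove a sign rule. {\it If $\cF$ has the signatures
(\ref{sig}) on $\cA_1$ and $\cA_2$, then it is positive definite on
$\cA$. The same is true with $-\cF$ in place of $\cF$.}

By (\ref{adj}), the two summands in (\ref{split}) are
$\cF$-orthogonal, and
\begin{equation}
\cF(D\xi_1,D\xi_2)=-2\mu^2\cF\big(\xi_1,(1+\Theta/2)\xi_2\big)\ .
\end{equation}
The forms $\cF(\xi_1,(1+\lambda\Theta/2)\xi_2)$ with
$0\leq\lambda\leq1$ are Hermitian by (\ref{adj}), and non-degenerate
because $\Theta^2=\Theta$. They therefore all have the signature
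$(n_1,n_0)$. Thus $\cF$ has the signature $(n_0,n_1)$ on $D\cA_1$.
Subtracting this from $(n+n_0,n_1)$ leaves $(n,0)$ for $\cA$, as
claimed.

On $\cH_s$ one may evaluate the flux at the horizon:
\begin{equation}
\cF(\psi_1,\psi_2)=-\big\langle\phi_1(2M),(\omega+iB/4M)\,\phi_2(2M)
\big\rangle\ .
\end{equation}
For $\omega>0$ the Hermitian matrices $\omega+i\lambda B/4M$ are
invertible for all $0\leq\lambda\leq1$, because $B$ has real
eigenvalues. So $-\cF$ has the signatures (\ref{sig}), and the sign
rule gives \cite{NoteHW}
\begin{equation}\label{neg}
\cF\ \text{is negative definite on}\ \cH(\omega)\ \text{for}\ \omega>0\ .
\end{equation}
For $0<\omega<\mu$ the flux vanishes on $\cO$. For $\omega>\mu$, Eq.
(\ref{U}) gives $\cF(Uc_1,Uc_2)=|\kappa|\langle c_1,c_2\rangle$, so
$\cF$ is positive definite on $\cO$. Negative frequencies follow by
complex conjugation. We conclude that
\begin{equation}\label{real}
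\cS=\cH\oplus\cO\qquad\text{for all real}\ \omega\neq0,\pm\mu\ .
\end{equation}

\section{The threshold frequency $\omega=\mu$}

In this section $\omega$ lies in a closed half-disc
$\mathbb{D}=\{|\omega-\mu|\leq d,\ \im\omega\geq0\}$, which we shrink
whenever necessary. There $-\pi/2\leq\arg\kappa\leq0$. Since
$\nu=M(\mu^2/\kappa-2\kappa)$, we have $\im\nu\geq0$, so that
\begin{equation}
z\equiv e^{2\pi i\nu}\qquad\text{satisfies}\qquad|z|\leq1\ .
\end{equation}

\subsection{A family of solutions which is smooth at the threshold}

Let $\cV_s(\omega)$ be the space of solutions which decay faster than
any power along the ray $r=\sigma e^{5\pi i/4}$. We shall show that it
has dimension $N_s$ and is a $C^\infty$ function of
$\omega\in\mathbb{D}$, {\it including} the point $\omega=\mu$
\cite{NoteSus}.

On this ray Eq. (\ref{far}) becomes
\begin{equation}
-u_{\sigma\sigma}+Qu=0\ ,\qquad
Q=i\kappa^2+\frac{2\alpha e^{i\pi/4}}{\sigma}+O(\sigma^{-2})\ .
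\end{equation}
One has $\re(i\kappa^2)=\im\omega^2\geq0$, and $\alpha$ is close to
$M\mu^2$. Hence there is a $\sigma_0$ such that
$\re(u^\dagger Qu)\geq\gamma|u|^2/\sigma$, with $\gamma=M\mu^2$, for
all $\sigma\geq\sigma_0$ and $\omega\in\mathbb{D}$.

Suppose that $-u_{\sigma\sigma}+Qu=g$, that $u(\sigma_0)=0$, and that
$u$ decays rapidly or vanishes at a finite right endpoint. Take the
weight $w=(\sigma+\sigma_k)^k$, with $\sigma_k$ so large that
$(w_\sigma/w)^2\leq\gamma/2\sigma$. Integration by parts gives
\begin{equation}
\re\!\int w^2u^\dagger g=\int|(wu)_\sigma|^2-w_\sigma^2|u|^2
+w^2\,\re(u^\dagger Qu)\geq\int|(wu)_\sigma|^2
+\frac{\gamma w^2}{2\sigma}|u|^2\ .
\end{equation}
By the Cauchy-Schwarz inequality, for every $k$,
\begin{equation}\label{Agm}
\int\sigma^{2k}\big(|u_\sigma|^2+|u|^2/\sigma\big)\,d\sigma\leq
C_k\int\sigma^{2k+1}|g|^2\,d\sigma\ ,
\end{equation}
uniformly in $\omega\in\mathbb{D}$.

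Solving on finite intervals and letting the right endpoint tend to
infinity, one obtains a solution operator $G(\omega):g\mapsto u$. By
(\ref{Agm}) the rapidly decaying solution is unique. Moreover $G$ is
bounded, uniformly in $\omega$, on the space of functions all of whose
polynomially weighted $L^2$ norms are finite. Now
\begin{equation}
G(\omega_1)-G(\omega_2)=-G(\omega_1)[Q(\omega_1)-Q(\omega_2)]G(\omega_2)\ ,
\end{equation}
and $Q$ is a polynomial in $\omega$ with bounded coefficients.
Therefore $G$ is continuous, then differentiable with
$\partial_\omega G=-G(\partial_\omega Q)G$, and by induction
$C^\infty$ on $\mathbb{D}$.

Let $\chi_0$ be a compactly supported multiple of the unit matrix with
$\chi_0(\sigma_0)=1$. The columns of
$\chi_0-G(-\partial_\sigma^2+Q)\chi_0$ form a basis of $\cV_s$. By the
differential equation, their Cauchy data are smooth in $\omega$. This
proves the claim. In particular, $\cV(\omega)$ is a smooth family of
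$n$-dimensional subspaces of $\cS(\omega)$.

\subsection{The reflection matrix}

At $\omega=\mu$, put $r=\varrho^2$ and $u=\varrho^{1/2}\tilde u$. Then
$\tilde u_{\varrho\varrho}=[-8\alpha+\varrho^{-2}(4E+3/4)]\tilde u$,
which is again of the form (\ref{far}), with no Coulomb term. By
(\ref{U}) there is a matrix solution $V_0$ of the original equation
with
\begin{equation}
V_0=r^{1/4}e^{i\sqrt{8\alpha r}}[1+O(r^{-1/2})]\qquad\text{for}\
-2\pi<\arg r<4\pi\ .
\end{equation}
It decays along our ray, so its columns span $\cV_s(\mu)$. On the
positive axis, $\cM V_0=ir^{1/4}e^{-i\sqrt{8\alpha r}}[1+O(r^{-1/2})]$.
Evaluating the flux at infinity, one finds
\begin{equation}\label{orth}
\cF(V_0c_1,V_0c_2)=-\cF(\cM V_0c_1,\cM V_0c_2)
=\sqrt{2\alpha}\,\langle c_1,c_2\rangle\ ,\qquad
\cF(V_0c_1,\cM V_0c_2)=0\ .
\end{equation}
By the sign rule, $\|c\|^2\equiv\cF(c,c)$ is a norm on $\cV(\mu)$.
Together with (\ref{neg}), this gives $\cS=\cH\oplus\cV$ at
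$\omega=\mu$, and hence throughout $\mathbb{D}$.

We may therefore define smooth maps $\cR(\omega):\cV\to\cV$ and
$\cT(\omega):\cV\to\cH$ by
\begin{equation}\label{RT}
\cM c=\cR c+\cT c\qquad(c\in\cV)\ .
\end{equation}
At $\omega=\mu$, Eq. (\ref{orth}) applied to $\cT c=\cM c-\cR c$ gives
\begin{equation}\label{unit}
\|\cR c\|^2-\cF(\cT c,\cT c)=\|c\|^2\ .
\end{equation}
If $\cT c=0$, then $\cM c\in\cV$, so its flux $-\|c\|^2$ is
non-negative and $c=0$. Thus $\cT(\mu)$ is an isomorphism, and
(\ref{neg}) and (\ref{unit}) imply $\|\cR(\mu)\|<1$.

We identify $\cV(\omega)$ with $\mathbb{C}^n$ by a smooth basis which
is orthonormal at $\omega=\mu$. Then $\|\cR(\omega)\|\leq\rho<1$ on
$\mathbb{D}$. The maps $\cR$ and $\cT$ of the main result are the
values at $\omega=\mu$. Physically, a marginally bound wave $\cM c$
which falls in from infinity is partly reflected, as $-\cR c$, and
partly absorbed.

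\subsection{The exact boundary condition}

Now let $\omega\in\mathbb{D}\setminus\{\mu\}$. On our ray
$3\pi/4\leq\arg(\kappa r)\leq5\pi/4$, so the columns of the matrix $V$
in (\ref{V}) decay and span $\cV_s$.

The sector in (\ref{V}) contains both $\arg(\kappa r)=0$ and
$\arg(\kappa r)=2\pi$. Along the first of these rays, therefore,
\begin{equation}
V=e^{\kappa r}r^{-\nu}[1+O(1/r)]\ ,\qquad
\cM V=z^{-1}e^{\kappa r}r^{-\nu}[1+O(1/r)]\ .
\end{equation}
The growing terms cancel in $V-z\cM V$. When this matrix is expanded
in the basis $(U,V)$, the coefficient of $V$ must then vanish. Hence
$(1-z\cM)\cV_s\subset\cO_s$. Since $\cM$ commutes with $\delta$, also
$(1-z\cM)\cV\subset\cO$.

By (\ref{RT}), $1-z\cM=(1-z\cR)-z\cT$, and $1-z\cR$ is invertible
because $\|z\cR\|\leq\rho$. Counting dimensions, one obtains
\begin{equation}\label{exact}
\cO=(1-z\cM)\,\cV\ ,\qquad\cS=\cH\oplus\cO\qquad
\text{on}\ \mathbb{D}\setminus\{\mu\}\ .
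\end{equation}
The whole singularity at the threshold is thus carried by the single
scalar factor $z$ \cite{NoteQDT}.

\section{The field in the frequency domain}

\subsection{The representation formula}

Let $J$ be a smooth real source in our sector with compact support in
$\{r\geq2M\}$, and let $H$ be the retarded solution of $L_2H=J$. We
shall study the field $\Pi H$, which solves (\ref{FP}) after the source
has been switched off. This covers the solution $h$ of the main
result. Indeed, if $\chi(\tau)$ rises from $0$ near $\tau=0$ to $1$
near $\tau=1$, take $H=\chi h$ and $J=L_2(\chi h)$. Then $\Pi H=h$ for
$\tau\geq1$.

We use the transform $\int e^{i\omega v}(\cdot)\,dv$ of the components
multiplied by $r$, and fix a large radius $r_0$ beyond the support of
$J$. The transform $\hat J$ is entire in $\omega$. It decreases
rapidly in horizontal strips, together with its $r$-derivatives.

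The standard energy estimate on the slices of constant $\tau$ bounds
$H$ by an exponential in $\tau$, whose rate does not depend on $J$. So
there is an $\omega_1>1/2M$ such that $\hat H$ exists for
$\im\omega\geq\omega_1$. It is bounded at the horizon, and the
corresponding $\psi$ is polynomially bounded at infinity. For such
$\omega$ the exponents $4iM\omega-b$ have negative real parts, and
$\re\kappa>0$. Hence $\hat H$ is smooth at the horizon and belongs to
$\cO_2$ for $r\geq r_0$.

Let $p_0$ be the smooth solution of (\ref{in}) with the source
$\hat J$ and $p_0(2M)=0$. Put $p=\Pi p_0$, and let $p_\infty\in\cS$ be
the solution which equals $p$ for $r\geq r_0$. Since
$\hat H-p_0\in\cH_2$, the transform $\phi=\Pi\hat H$ differs from $p$
by an element of $\cH$. It lies in $\cO$ for $r\geq r_0$. Therefore
\begin{equation}\label{rep}
\phi=p-\cP p_\infty\ ,
\end{equation}
where $\cP(\omega)$ is the projection of $\cS$ onto $\cH$ along $\cO$.

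By Cramer's rule and (\ref{real}), $\cP$ is meromorphic. So
(\ref{rep}) continues $\phi$ meromorphically to the upper half-plane
and across the real axis, except at $\pm\mu$. There are no real poles
other than possibly $\omega=0$. The continuation solves (\ref{in})
with the source $\Pi\hat J$, and
$\phi(-\bar\omega)=\overline{\phi(\omega)}$.

\subsection{High frequencies}

Let $-1/4M\leq\im\omega\leq\omega_1$, and let $\|\cdot\|_k$ be the norm
of $C^k[2M,r_0]$. Consider a smooth solution $\phi$ of (\ref{in})
which belongs to $\cO_2$ for $r\geq r_0$. We shall show that, when
$\re\omega$ is large,
\begin{equation}\label{high}
\|\phi\|_k\leq C_k\|J\|_k\qquad(k\geq3)\ .
\end{equation}

First we estimate the solution near the horizon \cite{NoteRed}.
Differentiating (\ref{in}) $k$ times, one finds that
$y=\phi^{(k+1)}$ obeys
\begin{equation}
fy'+[f'(k+1+B)-2i\omega]y=g\ ,\qquad|g|\leq C(\|\phi\|_k+\|J\|_k)\ .
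\end{equation}
On the eigenspace $B=b$ the integrating factor is
$e^{-2i\omega x}f^{k+1+b}$. Its modulus is the product of $f^{k+b}$,
the non-decreasing function $e^{(2\im\omega+1/2M)x}$, and
$fe^{-x/2M}$, which is bounded above and below. Since $k+b\geq1$,
integration from the horizon gives
\begin{equation}
|y(r)|\leq C\sup|g|\;f(r)^{-k-b}\int_{2M}^rf^{k+b-1}dr\leq C\sup|g|\ .
\end{equation}
Hence
\begin{equation}\label{red}
\|\phi\|_{k+1}\leq C(\|\phi\|_k+\|J\|_k)\ ,\qquad
|\omega|\,\|\phi'\|_{k-1}\leq C(\|\phi\|_k+\|J\|_k)\ .
\end{equation}
The second inequality follows from the first on solving (\ref{in}) for
$2i\omega\phi'$.

Next we use the condition at infinity. Put
$y_\pm=\psi\pm\psi_x/i\omega$. Along the line $r=r_0+i\sigma$, Eq.
(\ref{rad}) gives
\begin{equation}
\partial_\sigma y_\pm=\mp(\omega/f)\,y_\pm+O(|y_+|+|y_-|)\ ,
\end{equation}
uniformly in $\omega$. For large $r_0$ and $\re\omega$ one has
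$\re(\omega/f)\geq|\omega|/2$. So $|y_-|^2-|y_+|^2$ is non-decreasing
in $\sigma$, and by (\ref{U}) it tends to zero. Thus
$|y_-|\leq|y_+|$ at $r_0$, and therefore $|\psi|\leq|y_+|$ there.
Since
\begin{equation}
i\omega y_+=e^{-i\omega x}f^{B/2}f\phi'+\tfrac12f'B\psi\ ,
\end{equation}
it follows that $|\phi(r_0)|\leq C|\phi'(r_0)|$.

Combining this with (\ref{red}), one finds
\begin{equation}
\|\phi\|_3\leq C\|\phi'\|_2\leq C|\omega|^{-1}(\|\phi\|_3+\|J\|_3)\ .
\end{equation}
This proves (\ref{high}) for $k=3$. The first inequality in
(\ref{red}) then gives it for all $k$.

With $J=0$, Eq. (\ref{high}) shows that $\cP$ has no poles in the
strip at large $|\re\omega|$. With the source $\Pi\hat J$, it shows
that the field (\ref{rep}) decreases rapidly there. By Cauchy's
formula, so do its $\omega$-derivatives on the real axis.

\subsection{Frequencies near the threshold}

On $\mathbb{D}$, write $p_\infty=p_\cH+p_\cV$ according to
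$\cS=\cH\oplus\cV$. By (\ref{exact}),
\begin{equation}
(1-z\cM)(1-z\cR)^{-1}p_\cV=p_\cV-z\cT(1-z\cR)^{-1}p_\cV\in\cO\ .
\end{equation}
Hence $\cP p_\infty=p_\cH+z\cT(1-z\cR)^{-1}p_\cV$, and (\ref{rep})
becomes
\begin{equation}\label{thr}
\phi=(p-p_\cH)-\sum_{q=1}^\infty z^q\,\cT\cR^{q-1}p_\cV\ .
\end{equation}
This formula is exact, and every factor in it except $z$ is $C^\infty$
on $\mathbb{D}$. In particular $\phi$ is bounded on $\mathbb{D}$.

The class of $p_\infty$ in $\cS/\cH$ is holomorphic in a full
neighborhood of $\omega=\mu$, and $\cV\to\cS/\cH$ is a smooth
isomorphism. So either $p_\cV$ vanishes identically, or
\begin{equation}\label{ord}
p_\cV=(\omega-\mu)^j\,\tilde c(\omega)\ ,\qquad\tilde c(\mu)\neq0\ ,
\end{equation}
with a smooth $\tilde c$ and an integer $j\geq0$.

\section{The asymptotic late-time tails}

\subsection{The non-decaying modes}

The components of $r\,\Pi H$ are
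\begin{equation}
\Phi(v,r)=\frac{1}{2\pi}\int_{\im\omega=\omega_1}e^{-i\omega v}
\phi(r;\omega)\,d\omega\ .
\end{equation}
By Sec. V, the poles of $\phi$ in $0\leq\im\omega\leq\omega_1$ stay
away from $\pm\mu$, from infinity, and from the real axis except at
$0$. They therefore lie in a finite set. This set and the maximal
orders of the poles do not depend on $J$.

We move the contour down to the real axis, with a small smooth detour
below $\omega=0$. The residues give $\Phi_{\rm mod}$, which is removed
by finitely many linear conditions on the data. We shall see that
$\Phi-\Phi_{\rm mod}$ tends to zero with all its derivatives
($\partial_v$ only multiplies $\phi$ by $-i\omega$). A sum of
non-decaying exponential polynomials cannot tend to zero unless each
term vanishes. So each term of $\Phi_{\rm mod}$ solves (\ref{FP}),
which gives (a).

\subsection{The tail}

Let $\zeta(\omega)$ be a cutoff which equals $1$ near $\mu$ and is
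supported in $|\omega-\mu|<d$. Away from $\pm\mu$ the integrand is
smooth along the contour. Repeated integration by parts shows that this
part is $O(v^{-\infty})$, that is, smaller than any power of $1/v$.

The same is true of the term $\zeta(p-p_\cH)$ in (\ref{thr}). It is
also true of the series in (\ref{thr}) restricted to $\omega>\mu$,
because there $z=e^{-2\pi\alpha/|\kappa|}$ vanishes to infinite order
at the threshold. The point $-\mu$ gives the complex conjugate of the
contribution of $\mu$. Assuming (\ref{ord}), we are left with
\begin{equation}
\Phi-\Phi_{\rm mod}=2\,\re\sum_{q=1}^\infty I_q+O(v^{-\infty})\ ,\qquad
I_q=-\frac{1}{2\pi}\int_{\omega<\mu}e^{-i\omega v+2\pi iq\nu}
(\omega-\mu)^jg_q\,d\omega\ ,
\end{equation}
where $g_q=\zeta\,\cT\cR^{q-1}\tilde c$. In every $C^k$ norm in $r$,
\begin{equation}
\|\partial_\omega^Ng_q\|\leq C_Nq^N\rho^q\ .
\end{equation}
The terms with $q>v^{1/8}$ therefore sum to $O(v^{-\infty})$.

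For $q\leq v^{1/8}$, define
\begin{equation}
\epsilon=\Big(\frac{2\pi Mq}{v}\Big)^{1/3}\ ,\qquad
\Lambda=\mu v\epsilon^2\ ,\qquad\kappa=\mu\epsilon y\ ,\qquad
Y=\frac{1-\sqrt{1-\epsilon^2y^2}}{\epsilon^2}\ ,
\end{equation}
so that $\omega-\mu=-\mu\epsilon^2Y$. The three quantities
\begin{equation}\label{small}
\Lambda^{-1}\propto q^{-2/3}v^{-1/3}\ ,\qquad
\Lambda\epsilon^2\propto q^{4/3}v^{-1/3}\ ,\qquad
\epsilon^2\propto q^{2/3}v^{-2/3}
\end{equation}
tend to zero uniformly in this range of $q$. Changing the variable to
$y$, one finds
\begin{equation}
I_q=\frac{(-\mu\epsilon^2)^{j+1}}{2\pi}\,e^{-i\mu v}\int_0^\infty
e^{i\Lambda S}a\,dy\ ,\qquad S=Y+\frac1y-2\epsilon^2y\ ,\qquad
a=\frac{yY^jg_q}{\sqrt{1-\epsilon^2y^2}}\ .
\end{equation}
On the support of $a$ we may assume $\epsilon y\leq1/2$, and
$\|\partial_y^Na\|\leq C_Nq^N\rho^qy^{2j+1-N}$.

The derivative of the phase is
$S_y=y(1-\epsilon^2y^2)^{-1/2}-y^{-2}-2\epsilon^2$. It satisfies
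$|S_y|\geq y^{-2}/2$ for $y\leq1/2$, and $|S_y|\geq y/2$ for
$y\geq2$. In both ranges
$|\partial_y^N(1/S_y)|\leq C_Ny^{-N}/|S_y|$. Each integration by parts
there gains a factor $Cq\Lambda^{-1}\min(y,y^{-2})$, with no boundary
terms. After a smooth partition of unity, these two ranges thus
contribute $O(v^{-\infty})$, even when summed over $q$.

On the remaining compact range of $y$,
\begin{equation}
S=S_0+\epsilon^2\Big(\frac{y^4}{8}-2y\Big)+O(\epsilon^4)\ ,\qquad
S_0=\frac{y^2}{2}+\frac1y\ ,\qquad
a=2^{-j}y^{2j+1}g_q(\mu)+O(q\rho^q\epsilon^2)\ .
\end{equation}
The function $ae^{i\Lambda(S-S_0)}$ is smooth in $y$, $\epsilon^2$ and
$\Lambda\epsilon^2$. We Taylor-expand it in the last two variables and
apply the stationary-phase theorem \cite{Hor} to the fixed phase $S_0$.
Its only critical point is $y=1$, where $S_0=3/2$ and its next three
derivatives, starting with the second, are $3$, $-6$ and $24$.

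This gives an expansion of $I_q$ to any order in the quantities
(\ref{small}), that is, in powers of $v^{-1/3}$. All coefficients and
remainders are bounded by $\rho^q$ times a polynomial in $q$. The first
term is
\begin{equation}
I_q=-\sqrt{\frac{\mu}{6\pi v}}\,\Big(-\frac{\mu}{2}\Big)^j
\epsilon^{2j+1}e^{-i\vartheta_q}\,\cT\cR^{q-1}\tilde c(\mu)+\ldots\ .
\end{equation}
We may sum over $q$, and restore the terms with $q>v^{1/8}$ at a cost
of $O(v^{-\infty})$. This proves (\ref{main}) and (\ref{lead}), with
\begin{equation}\label{c}
c=-\sqrt{\frac{2\mu}{3\pi}}\,\Big(-\frac{\mu}{2}\Big)^j
(2\pi M)^{(2j+1)/3}\,\tilde c(\mu)\ .
\end{equation}

The first correction does not involve derivatives of $g_q$, which
enter only at the relative order $\epsilon^2$. It comes from the term
$-\frac{15}{8}i\Lambda\epsilon^2$ in the exponent, and from the
$1/\Lambda$ term of the stationary-phase series for the amplitude
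$y^{2j+1}$. One finds
\begin{equation}\label{next}
A_{q1}=i\Big[\frac{6(j+1)(2j+1)-1}{18\mu(2\pi Mq)^{2/3}}
-\frac{15}{8}\mu(2\pi Mq)^{4/3}\Big]A_{q0}\ .
\end{equation}
The bracket is the same for all multipoles and polarizations.

\subsection{The possible decay rates}

We first dispose of the case $p_\cV\equiv0$. Then
$\cP p_\infty=p_\infty$ on $\mathbb{D}$, and hence everywhere by
analytic continuation. By (\ref{rep}), $\Pi H$ vanishes for
$r\geq r_0$ at all times.

The time-domain form of (\ref{rad}) is a $(1+1)$-dimensional system
with principal part $\partial_x^2-\partial_t^2$. It is therefore also
hyperbolic with $x$ as the evolution variable. A point $(v,r)$ with
$2M<r<r_0$ is determined by the Cauchy data on $r=r_0$ at advanced
times $\geq v$. For large $v$ the triangle of dependence does not meet
the source. So $h$ vanishes identically for large $\tau$. This is the
first alternative of the main result.

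Next we prove (b). One integration by parts shows that the averages of
$e^{i(\vartheta_q+\vartheta_{q'})}$, and of
$e^{i(\vartheta_q-\vartheta_{q'})}$ for $q\neq q'$, over $[T,2T]$ tend
to zero. The series in (\ref{main}) converges absolutely, so
\begin{equation}\label{mean}
\lim_{T\to\infty}\frac1T\int_T^{2T}v^{(5+4j)/3}\,
|\Phi-\Phi_{\rm mod}|^2\,dv=\frac12\sum_{q=1}^\infty q^{(4j+2)/3}\,
\big|(\cT\cR^{q-1}c)(r)\big|^2\ .
\end{equation}
The term $q=1$ contains $\cT c$, which is a non-zero element of
$\cH(\mu)$. Such a solution is non-zero at $r=2M$ (Sec. II C) and is
analytic in $r$, so its zeros are isolated. This proves (b). The same
averaging shows that $j$ and $c$ are uniquely determined by $h$.

Finally we prove (c). Choose $j\geq0$ and a non-zero $w\in\cV(\mu)$.
Let $\chi(r)$ be a smooth step which vanishes near the horizon, and let
$J_1(r)$ be the source obtained by inserting $\chi w$ into (\ref{in})
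at $\omega=\mu$. It has compact support. Take
\begin{equation}
J=\beta(v)J_1(r)+\text{c.c.}\ ,
\end{equation}
where $\beta$ is smooth and compactly supported in $v<0$. Any finite
number of Taylor coefficients of the entire function $\hat\beta$, at
finitely many points, can be prescribed. We require that
\begin{itemize}
\item[(i)] $\hat\beta=(\omega-\mu)^j+O((\omega-\mu)^{j+1})$ at
$\omega=\mu$;
\item[(ii)] $\hat\beta$ vanishes to order $j+1$ at $\omega=-\mu$;
\item[(iii)] $\hat\beta$ vanishes to a sufficiently high order on the
finite set of Sec. VI A and on its image under
$\omega\to-\bar\omega$.
\end{itemize}
Then $\Pi H$ is an admissible solution of (\ref{FP}) for $\tau\geq0$,
and (iii) gives $\Phi_{\rm mod}=0$. By (i) and (ii),
$p_0=(\omega-\mu)^j[\chi w+O(\omega-\mu)]$. Since $\Pi w=w$, Eq.
(\ref{ord}) holds with $\tilde c(\mu)=w$. By (\ref{c}), every pair
$(j,c)$ is attained.

On the data with $j\geq j_0$, the vector $c$ at order $j_0$ is thus a
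surjective real-linear map onto $\mathbb{C}^n$. Its kernel consists of
the data with $j\geq j_0+1$. Each step adds $2n$ to the codimension,
which completes the proof.

\section{Summary}

The late-time tail of each multipole of a massive spin-2 field in the
Schwarzschild spacetime has been derived from the full coupled
equations, for all values of $M\mu$. For generic data,
\begin{equation}\label{gen}
\Phi-\Phi_{\rm mod}=v^{-5/6}\,\re\sum_{q=1}^\infty q^{1/3}
e^{-i\vartheta_q(v)}\,\cT\cR^{q-1}c+O(v^{-7/6})\ ,\qquad c\neq0\ .
\end{equation}
This proves the exponent in (\ref{Hodlaw}), and it applies to the
monopole as well. The factor $\cos(\mu t)$ is replaced by a series of
chirps. The $q$-th chirp can be viewed as a wave which has made $q$
long excursions away from the black hole, with $q-1$ reflections in
between. The couplings between the polarizations act in these
reflections, and so they enter the leading amplitude through $\cR$ and
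$\cT$.

The expansion continues to all orders, and its first correction is
given by (\ref{next}). The only other possible decay exponents are
$3/2,\,13/6,\,17/6,\ldots$. In particular, no multipole with compactly
supported data decays faster than every power unless it vanishes after
a finite time. These results are collected in Table \ref{Tab}.

Three limits of the result should be noted. First, we have shown that
the non-decaying modes are finite in number, but we have not counted
them. The numerical study \cite{BCP} found only the Gregory-Laflamme
monopole; our proof does not use this. Second, the estimates are for a
fixed multipole and bounded $r$. Third, they are not uniform as
$M\mu\to0$, so they say nothing about the intermediate-time tails
discussed in \cite{Hod}.

\begin{table}[htbp]
\centering
\begin{tabular}{|c|c|c|}
\hline
Mode(s) & \ Size $n$ of $\cR$\ \ &
\ Codimension of the data with a tail $O(v^{-5/6-2j/3})$\ \ \\
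\hline
Odd-parity $l=1$ & $1$ & $2j$ \\ \hline
\ Odd-parity $l\geq2$\ \ & $2$ & $4j$ \\ \hline
Even-parity $l=0$ & $1$ & $2j$ \\ \hline
Even-parity $l=1$ & $2$ & $4j$ \\ \hline
\ Even-parity $l\geq2$\ \ & $3$ & $6j$ \\ \hline
\end{tabular}
\caption{The tails $\Phi-\Phi_{\rm mod}$ of a massive spin-2 field in
the Schwarzschild spacetime, for a fixed real harmonic $(l,m)$. The
possible decay laws are exactly $v^{-5/6-2j/3}$ with $j=0,1,2,\ldots$.
The codimensions are real. The number $n$ equals the number of values
of $l_{\rm eff}$ in the flat-space analysis of \cite{Hod}.}
\label{Tab}
\end{table}

\end{document}
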